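\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nab}{Nab}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Nonabelianization of $\mathcal{W}$-algebra conformal blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a map from tame Heisenberg conformal blocks on an $N$-sheeted cover of a compact Riemann surface to conformal blocks of $\cW(\gl_N)$ on the base. As proposed by Hao and Neitzke, the map inserts the exponential of a screening integral along a spectral network. We prove that the renormalised insertion converges and removes the singularities at the branch points, for all $N$ and all types of ramification. On the sphere we obtain a Fredholm determinant for the Schlesinger $\tau$-function and an entire family of generically independent three-point blocks.
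\end{abstract}

\maketitle

\section{Introduction}

A free boson on a branched cover $\Sigma\to C$ produces conformal blocks of a $\cW$-algebra on $C$. This was found by Zamolodchikov \cite{Z} for double covers and extended to higher degree by Gavrylenko and Marshakov \cite{GM1}. Such blocks are very special, since they carry an extra primary field at every branch point. For double covers, Hao and Neitzke \cite{HN} remove these fields by inserting the exponential of a fermion bilinear integrated over a \emph{spectral network} \cite{GMN1}. Similar operators appear in the work of Moore \cite{Mo}. The insertion diverges. Hao and Neitzke derive its renormalisation and the regularity at the branch points from a model example, and they express the partition function as a regularised Fredholm determinant. Among the problems that they leave open are the extension to $\cW(\gl_N)$ and the construction of a continuous family of independent blocks on the three-punctured sphere for $N\geq 3$ (see \cite{CPT} for a discrete family with $N=3$). Recently Hao \cite{H} began the case $N=3$, observed that the soliton data of the network must enter the definition, and tested the proposal at a branch point of order three.

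Here we construct the map and prove its convergence for every $N$, every genus and every type of ramification. The argument has two parts. Near a vertex of the network the relevant integral operator is a convolution in $\log|z|$, and the determinant of its symbol depends only on the local monodromy. This controls the divergence. Next, the fields of the $\cW$-algebra are those annihilated by the screening operators, so they do not jump across the network. An $L^2$ estimate then shows that they have no poles at the branch points. We consider only finite networks and regular punctures, and we do not study how the map changes when the network is mutated.

\subsection{Results}

Let $C$ be a compact Riemann surface with a spin bundle $K^{1/2}$, and let $\pi:\Sigma\to C$ be a connected cover of degree $N$. Denote by $g$ the genus of $\Sigma$. We fix a finite, possibly empty, set of \emph{punctures} in $C$ over which $\pi$ is unramified. To each point $P\in\Sigma$ over a puncture we attach a charge $\beta_P\in\CC$, with
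\[
\sum_P\beta_P=0,\qquad |\re\beta_P|<\tfrac12 .
\]
Choose $A$- and $B$-cycles on $\Sigma$. Let $\Omega$, $\theta$, $\mathfrak a$ and $E(p,q)\sim p-q$ be the period matrix, the theta function, the Abel map and the prime form. An entire function $F$ on $\CC^g$ defines the correlators
\begin{equation}\label{gas}
\langle V_{\alpha_1}(p_1)\cdots V_{\alpha_k}(p_k)\rangle_F
=F\Big(\sum_i\alpha_i\,\mathfrak a(p_i)\Big)\prod_{i<j}E(p_i,p_j)^{\alpha_i\alpha_j},
\qquad \sum_i\alpha_i=0 .
\end{equation}
The list of insertions always ends with the $V_{\beta_P}(P)$, which we omit from the notation. Put $\psi=V_1$, $\psi^*=V_{-1}$ and $J={:}\psi\psi^*{:}$. The correlators of $J$ form a Heisenberg block, which determines $F$. A general Heisenberg block corresponds in the same way to a formal power series.

For $\eta=(x,y)\in\CC^g\times\CC^g$ put
\[
F_\eta(\zeta)=e^{2\pi i\,x\cdot\zeta}\,\theta(\zeta+y),
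\]
and write $\langle\ \rangle_\eta$ for its correlators. We call $F$ \emph{tame} if $F=\int F_\eta\,dm(\eta)$ for a compactly supported complex measure $m$. The exponentials $e^{2\pi i x\cdot\zeta}$ are tame, and hence so are all polynomials.

In the correlators $\langle\ \rangle_\eta$ the field $\psi$ has constant monodromy. It is a section of $\mathcal L_\eta\otimes\pi^*K^{1/2}$, where $\mathcal L_\eta$ is a rank one local system on the complement $\Sigma^\circ$ of the fibres over the punctures and the branch points. Put $\mathcal V_\eta=\pi_*\mathcal L_\eta$. For $p\in C$ we collect the values on the $N$ sheets in a column $\psi(p)$ and a row $\psi^*(p)$.

A \emph{network} is a finite graph $\Gamma\subset C$ with smooth oriented edges, called \emph{walls}, together with the following data.
\begin{enumerate}
\item The vertices include the punctures and the branch points. Each vertex has a local coordinate $z$ in which the adjacent walls are straight rays with distinct directions.
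\item Each wall $e$ has two different lifts $e^+,e^-$ to $\Sigma$. It also has a finite linear combination $\sum\mu_\gamma\gamma$ of paths in $\Sigma^\circ$, going from the lift $r^+$ to the lift $r^-$ of a point $r\in e$.
\end{enumerate}
A vertex is \emph{acyclic} if $\pi$ is unramified over it and the sheets can be ordered so that $e^-<e^+$ for all its rays. We require the punctures to be acyclic. A vertex is \emph{standard} if it is a simple branch point with three rays at equal angles, whose lifts $e^+$ and $e^-$ alternate around the ramification point.

Parallel transport along $\sum\mu_\gamma\gamma$ is an endomorphism $Y_e$ of $\mathcal V_\eta|_e$, which maps the sheet $e^+$ to $e^-$ and kills the other sheets. Cut $\mathcal V_\eta$ along the walls and glue the sections by
\begin{equation}\label{jump}
\phi_{\rm left}=(1+Y_e)\,\phi_{\rm right}.
\end{equation}
The result is a local system $\cE_\eta$ on the complement of the vertices. We say that $\Gamma$ is \emph{flat at $\eta$} if $\cE_\eta$ has trivial monodromy around every vertex other than a puncture. It is \emph{flat} if this holds for all $\eta$. The soliton rules of \cite{GMN1} are the equations of flatness. At a puncture we extend $\cE_\eta$ to a holomorphic bundle by allowing the sections whose components in a flat frame are $z^{\Theta'}\cdot(\text{holomorphic})$, where the eigenvalues of $\Theta'$ are the $\beta_P$.

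A \emph{cut-off} assigns a number $\rho_a>0$ to every ray $a$. Let $e_\eps$ be the wall $e$ without the segments $|z|<\eps\rho_a$ of its two rays. Put
\[
Q_\eps=\frac1{2\pi i}\sum_e\sum_\gamma\mu_\gamma\int_{e_\eps}\psi(r^+)\psi^*(r^-),
\qquad
\Delta=\sum_{P\in\Sigma}\frac{h_P^2-1}{24h_P}.
\]
Here $\gamma$ fixes the branch of \eqref{gas}, and $h_P$ is the ramification index. An insertion of $e^{Q_\eps}$ means the exponential series.

\begin{theorem}\label{t1}
Suppose that $\Gamma$ is flat at $\eta$ and that $\langle1\rangle_\eta\neq0$.

\emph{(a)} For every cut-off and every $n\geq0$ the limit
\[
G_n=\lim_{\eps\to0}\ \eps^{\Delta}\,\Big\langle\prod_{i=1}^n\psi(p_i)\psi^*(q_i)\ e^{Q_\eps}\Big\rangle_\eta
\]
exists locally uniformly for $p_i,q_j\in C\setminus\Gamma$ with $p_i\neq q_j$.

\emph{(b)} $G_n$ extends to $C^{2n}$ as a section of $\cE_\eta\otimes K^{1/2}$ in each $p_i$ and of $\cE_\eta^*\otimes K^{1/2}$ in each $q_j$. Its only singularities are simple poles on $p_i=q_j$, and the residue on $p_n=q_n$ is $G_{n-1}\otimes\mathrm{id}$.

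\emph{(c)} For an open dense set of cut-offs, $Z_\eta:=G_0$ is non-zero if and only if $H^0(C,\cE_\eta\otimes K^{1/2})=0$. In that case $G_n=Z_\eta\det S_{\cE}(p_i,q_j)$, where $S_\cE$ is the Szeg\H o kernel of $\cE_\eta$. If all vertices are acyclic or standard, then the set contains the cut-off $\rho\equiv1$.
\end{theorem}

The limit is an explicit Fredholm determinant, see \eqref{limit}.

\subsection{$\cW$-algebra blocks}

Let $\Lambda$ be the vertex superalgebra of $N$ pairs of free fermions $\psi_j,\psi_j^*$. By \cite{FKRW}, the invariants $\Lambda^{GL_N}$ form the algebra $\cW(\gl_N)$ with central charge $N$, and they are generated by the fields
\[
U_r=\sum_{j=1}^N{:}(\partial^{r-1}\psi_j)\psi_j^*{:}\,,\qquad r\geq1 .
\]
Equivalently, $\cW(\gl_N)$ is the joint kernel of the screening operators $\oint\psi_i\psi_j^*$ in the Heisenberg algebra generated by $J_j={:}\psi_j\psi_j^*{:}$. For instance, it contains the elementary symmetric polynomials in $J_1,\dots,J_N$ (see \cite{FKRW} and \cite[Section 1.3]{M}). Taking for $J_j$ the current on the $j$-th sheet, we can insert any $w\in\cW(\gl_N)$ in a Heisenberg block on $\Sigma$.

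By a conformal block we mean a system of correlators that satisfies the operator product expansions and the rules for changing coordinates (see \cite{FB,HN}).

\begin{theorem}\label{t2}
Let $\Gamma$ be flat and let $F$ be tame. Then the limits
\[
\lim_{\eps\to0}\ \eps^\Delta\,\big\langle w_1(p_1)\cdots w_n(p_n)\,e^{Q_\eps}\big\rangle_F,
\qquad w_i\in\cW(\gl_N),
\]
exist. They continue analytically across the walls and across all vertices other than the punctures. They form a conformal block $\Nab_\Gamma(F)$ of $\cW(\gl_N)$ on $C$, with a highest weight vector of weight $(\beta_P)$ at each puncture and no other insertions. The map $\Nab_\Gamma$ is linear.
\end{theorem}

Put $\Psi_\eta=\Nab_\Gamma(F_\eta)$ and $\mathcal B_x=\Nab_\Gamma(e^{2\pi i x\cdot\zeta})$.

\begin{corollary}\label{c1}
The correlators of $\mathcal B_x$ are entire in $x$, and
\[
\Psi_{x,y}=\sum_{n\in\ZZ^g}e^{\pi i\,n\cdot\Omega n+2\pi i\,n\cdot y}\ \mathcal B_{x+n}.
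\]
Suppose that $Z_\eta\not\equiv0$ and that the character of $\cE_\eta$ is not constant in $\eta$. Then for every $k$ the blocks $\mathcal B_{x_1},\dots,\mathcal B_{x_k}$ are linearly independent for $(x_1,\dots,x_k)$ outside a proper analytic subset.
\end{corollary}

\subsection{The sphere}

Let $C=\mathbb P^1$, with coordinate $z$ and punctures $\lambda_\nu\neq\infty$. We move the punctures while $\pi$ and $\eta$ stay fixed, and we drag $\Gamma$ so that it moves by a translation near each puncture. This does not change the monodromy of $\mathcal L_\eta$ or of $\cE_\eta$. At the points over the punctures we evaluate \eqref{gas} in the coordinate $z$.

\begin{theorem}\label{t3}
Under the hypotheses of Theorem \ref{t1}, suppose that $Z_\eta\neq0$. Then $\cE_\eta$ is the local system of a Fuchsian system $\Phi'=\sum_\nu\frac{A_\nu}{z-\lambda_\nu}\Phi$ with exponents $-\beta_P$, and
\[
\frac{\partial\log Z_\eta}{\partial\lambda_\nu}=\sum_{\kappa\neq\nu}\frac{\tr A_\nu A_\kappa}{\lambda_\nu-\lambda_\kappa}.
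\]
In other words, $Z_\eta$ is the $\tau$-function of Jimbo, Miwa and Ueno \cite{JMU}.
\end{theorem}

For $N=2$ this is the formula proposed in \cite{HN}. The relation between $\tau$-functions, free fermions and Fourier series of blocks is developed in \cite{ILT,GM2,GIL}. The determinants of \cite{GL,CGL} are built from solutions of three-point Fuchsian systems, whereas our kernel involves only theta functions of $\Sigma$.

Corollary \ref{c1} applies to the three-punctured sphere as follows. In \cite{GMN2} an ideal triangulation is lifted to a flat network with standard and acyclic vertices. Here $g=(N-1)(N-2)/2$, and the holonomies of $\mathcal L_\eta$ give the Fock--Goncharov coordinates \cite{FG} of $\cE_\eta$. In particular, the character is not constant if $N\geq3$. The bundle $\cE_\eta$ is trivial outside an analytic set of pairs $(\eta,\beta)$. This set is proper, because the Fock--Goncharov chart is dense and the monodromies of Fuchsian systems with small residues fill an open set. Thus for $\rho\equiv1$ and generic $\beta$ we have $Z_\eta\not\equiv0$, and the $\mathcal B_x$ form an entire family of generically independent three-point blocks.

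\section{The integral operator of a network}

In this section and the next one, $\eta$ is as in Theorem \ref{t1}. We use the standard properties of trace class operators and their determinants (see \cite{S}).

\subsection{The Szeg\H o kernel}

Put $S(p,q)=\langle\psi(p)\psi^*(q)\rangle_\eta/\langle1\rangle_\eta$. For any choice of sheets, Fay's identity \cite{F} gives
\begin{equation}\label{fay}
\Big\langle\prod_{i=1}^n\psi(p_i)\psi^*(q_i)\Big\rangle_\eta=\langle1\rangle_\eta\,\det S(p_i,q_j).
\end{equation}

Take a small disc around a vertex and cut it along a ray that is not a wall. We may assume that the cut is $\arg z=0$, and we take all arguments in $(0,2\pi)$. In a flat frame of $\mathcal V_\eta$ adapted to the sheets we have
\begin{equation}\label{local}
S(z,z')=z^{\Theta}\Big(\frac1{z-z'}+H(z,z')\Big)z'^{-\Theta}\,\sqrt{dz}\sqrt{dz'},
\end{equation}
with $H$ holomorphic. The constant matrix $\Theta$ is diagonalisable and has one block for each point of $\Sigma$ over the vertex. At a puncture, $\Theta=\mathrm{diag}(\beta_P)$. At a point with $z=w^h$, formula \eqref{local} follows from
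\[
\frac{\sqrt{dw}\sqrt{dw'}}{w-w'}
=\frac1h\sum_{j=0}^{h-1}\Big(\frac w{w'}\Big)^{j-\frac{h-1}2}\ \frac{\sqrt{dz}\sqrt{dz'}}{z-z'} .
\]
The eigenvalues of the block are $(2j+1-h)/2h$. They are symmetric about $0$, and their squares add up to $(h^2-1)/12h$. In all cases the eigenvalues of $\Theta$ have real part in $(-\frac12,\frac12)$. If only one argument of $S$ is near the vertex, then $z^{-\Theta}S$, respectively $Sz'^{\Theta}$, is holomorphic in that argument.

Reversing a wall and changing the sign of $Y_e$ affects neither $Q_\eps$ nor \eqref{jump}. In local computations we may therefore orient the rays outwards. Number them $1,\dots,m$ counterclockwise and put
\[
\Pi=(1-Y_1)\cdots(1-Y_m).
\]
When we continue the components of a section of $\cE_\eta$ around the vertex, they are multiplied by $\Pi e^{2\pi i\Theta}$. Flatness at the vertex thus means
\begin{equation}\label{flat}
\Pi=e^{-2\pi i\Theta}.
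\end{equation}
At a puncture $\Pi e^{2\pi i\Theta}$ is triangular, so it has a unique logarithm $2\pi i\Theta'$ for which the eigenvalues of $\Theta'$ are the $\beta_P$. At the other vertices we put $\Theta'=0$.

\subsection{Fredholm determinants}

Write $Y_e=u_ev_e$, where $u_e$ is a flat column supported on the sheet $e^-$ and $v_e$ is a non-zero flat row supported on $e^+$. Note that $v_eu_e=0$. Let $\cH$ be the space of square integrable half-differentials on $\Gamma$. For $r\in e$ and $r'\in e'$ put
\[
\cK(r,r')=\frac{v_eS(r,r')u_{e'}}{2\pi i},\qquad
\mathsf g_p(r')=\frac{S(p,r')u_{e'}}{2\pi i},\qquad
\mathsf h_q(r)=v_eS(r,q).
\]
We regard $\mathsf g_p$ as a functional on $\cH$ and $\mathsf h_q$ as a vector in $\cH$. After choosing a sheet for each $p_i$ and $q_j$ we form the operator
\[
M=\begin{pmatrix}S(p_i,q_j)&\mathsf g_{p_i}\\ \mathsf h_{q_j}&1+\cK\end{pmatrix}
\quad\text{on}\quad\CC^n\oplus\cH .
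\]
Let $M_\eps$ be its compression to the arcs $e_\eps$. These arcs are disjoint and $v_eu_e=0$, so $\cK$ is smooth on them. By \eqref{fay}, the exponential series of $Q_\eps$ is the Fredholm expansion of $\det M_\eps$. Hence it converges, and
\begin{equation}\label{fred}
\Big\langle\prod_{i=1}^n\psi(p_i)\psi^*(q_i)\,e^{Q_\eps}\Big\rangle_\eta=\langle1\rangle_\eta\det M_\eps .
\end{equation}

A common rescaling of the $\rho_a$ multiplies $G_n$ by a non-zero constant, so we may assume that they are small. Parametrise the segment $|z|\leq\rho_a$ of the ray $a$ by $t=\log(\rho_a/|z|)$. Then
\[
\cH=\cH_0\oplus L^2(\RR_+)^{d},
\]
where $d$ is the total number of rays and $\cH_0$ corresponds to the remaining compact arcs. The truncation keeps $t\leq L:=\log(1/\eps)$.

For two rays $a,b$ at the same vertex, the term $1/(z-z')$ in \eqref{local} contributes to $\cK$ a constant multiple of
\[
v_a\,(z/z')^\Theta u_b\ \frac{\sqrt{zz'}}{z-z'} .
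\]
This is a function $k_{ab}(t-t')$. For rays at different vertices put $k_{ab}=0$. The matrix $k(t)$ is analytic in a strip around $\RR$, where it is $O(e^{-\delta|t|})$ for some $\delta>0$. We also write $k$ for the convolution with $k(t)$ on $L^2(\RR)^d$, and $1_\pm$ for the projections onto $L^2(\RR_\pm)^d$.

\begin{lemma}\label{trace}
The operators $\cK-1_+k1_+$ and $1_\pm k1_\mp$ are of trace class.
\end{lemma}

\begin{proof}
Let $b(t,t')$ be a kernel on $\RR_+^2$ with $|b|+|\partial_tb|\leq c\,e^{-\delta(t+t')}$. The identity
\[
b(t,t')=-\int_0^\infty\big(1_{s>t}\,e^{-\delta s/2}\big)\big(e^{\delta s/2}\,\partial_sb(s,t')\big)\,ds
\]
writes it as a product of two Hilbert--Schmidt kernels, so its trace norm is $O(c)$. The same holds if one or both half-lines are replaced by compact intervals, where a boundary term of rank one may appear.

This criterion applies directly to $1_\pm k1_\mp$. The block of $\cK-1_+k1_+$ for two rays at one vertex comes from the term $H$ in \eqref{local}, and it satisfies the criterion too. Any other two pieces of $\Gamma$ either have disjoint closures or meet only in the interior of a wall $e$, where $v_eu_e=0$ cancels the pole. So the remaining blocks are smooth, and they decay exponentially along the rays together with their derivatives.
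\end{proof}

\subsection{The symbol}

Put $D=1+k$, and let $\sigma(\xi)$ be the matrix by which $D$ acts on the functions $e^{-i\xi t}$. It is block diagonal with one block for each vertex.

\begin{lemma}\label{symbol}
At a puncture the block of $\sigma$ is unipotent. At any other vertex its determinant is
\begin{equation}\label{detsigma}
\prod_{\vartheta}\frac{1+e^{-2\pi\xi}}{|1+e^{-2\pi\xi}e^{2\pi i\vartheta}|}\ \geq\ 1,
\end{equation}
where $\vartheta$ runs over the eigenvalues of $\Theta$. Consequently $\sigma^{-1}$ is bounded, $\log\det\sigma$ is a Schwartz function, and
\[
\frac1{2\pi}\int_\RR\log\det\sigma(\xi)\,d\xi=\Delta .
\]
\end{lemma}

\begin{proof}
At a puncture, $k_{ab}=0$ unless the sheets $a^+$ and $b^-$ coincide. Since the vertex is acyclic, the block of $k$ is strictly triangular.

Consider any other vertex. For $-1<\re\alpha<0$ the integral over the full ray $b$, of argument $\varphi_b$, is
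\[
\frac1{2\pi i}\int\frac{z'^\alpha\,dz'}{z-z'}
=z^\alpha\Big(\frac1{e^{2\pi i\alpha}-1}+1_{\arg z<\varphi_b}\Big).
\]
On each ray $e^{-i\xi t}\sqrt{dt}$ is proportional to $z^s\sqrt{dz}$, with $s=-\frac12+i\xi$. Put
\[
X=e^{2\pi i(s-\Theta)}=-e^{-2\pi\xi}e^{-2\pi i\Theta}.
\]
Let $u$ be the matrix with columns $u_b$ and $v$ the matrix with rows $v_a$. Let $I_{ab}=v_au_b$ for $a<b$ and $I_{ab}=0$ otherwise. The block of $\sigma$ is then conjugate to $1+I+v(X-1)^{-1}u$. Since
\[
u(1+I)^{-1}v=\sum_aY_a-\sum_{a<b}Y_aY_b+\cdots=1-\Pi,
\]
its determinant equals
\[
\det\big(1+(X-1)^{-1}(1-\Pi)\big)=\frac{\det(X-\Pi)}{\det(X-1)} .
\]
Now \eqref{flat} and the symmetry of the eigenvalues give \eqref{detsigma}.

Differentiation in $\varphi$ shows that
\[
\int_0^\infty\log\frac{(1+x)^2}{1+2x\cos\varphi+x^2}\ \frac{dx}x=\varphi^2,\qquad|\varphi|<\pi .
\]
So each eigenvalue contributes $\vartheta^2/2$ to the integral in the lemma, and these numbers add up to $\Delta$.
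\end{proof}

\section{The renormalised limit}

This section contains the proof of Theorem \ref{t1}.

\subsection{Convergence}

Put
\[
B=1+1_-k1_-\quad\text{on}\quad L^2(\RR_-)^d .
\]
This operator describes the vertices as seen from the scale of the cut-off. Extend $D$ by the identity to
\[
\widehat\cH=\CC^n\oplus\cH_0\oplus L^2(\RR)^d=(\CC^n\oplus\cH)\oplus L^2(\RR_-)^d .
\]
By Lemmas \ref{trace} and \ref{symbol}, $D$ is invertible and $(M\oplus B)-D$ is of trace class. The next lemma is a variant of the Kac--Akhiezer--Widom formula (see \cite{BS}). We prove it by the classical comparison with a periodic operator, since we do not want to assume that any half-line operator is invertible.

\begin{lemma}\label{conv}
The limit $G_n$ exists, and
\begin{equation}\label{limit}
G_n=\langle1\rangle_\eta\,\det\big(D^{-1}(M\oplus B)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $k_L(t)=\sum_{l\in\ZZ}k(t+lL)$. Let $D_L$ be $1+k_L$ on $L^2([-L/2,L/2])^d$ and the identity on the rest of $\widehat\cH$. On the Fourier modes it acts by the matrices $\sigma(2\pi j/L)$, $j\in\ZZ$. So $D_L$ and $D_L^{-1}$ are uniformly bounded, and Poisson summation gives
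\[
\log\det D_L=\sum_{j\in\ZZ}\log\det\sigma(2\pi j/L)=\Delta L+o(1).
\]
Testing on functions with compact support, we see that $D_L\to D$ strongly. Hence $D_L^{-1}\to D^{-1}$ strongly.

Define a partial isometry $\iota_L$ of $\widehat\cH$ as follows. It is the identity on $\CC^n\oplus\cH_0$ and on $[0,L/2]$, it translates $(L/2,L]$ to $(-L/2,0]$, and it vanishes outside $[0,L]$. Write $M=1+1_+k1_++R$, with $R$ of trace class. Since $k_L$ is periodic, the operator $\iota_LM_\eps\iota_L^*$, extended by the identity, equals $D_L+R_L$, where
\[
R_L=\iota_L\Big(R-\sum_{l\neq0}k(t-t'+lL)\Big)\iota_L^* .
\]

Let $\varsigma_L$ be the translation to the right by $L$ on $L^2(\RR)^d$. As $L\to\infty$, the operator $\iota_L$ tends strongly to the projection onto $\CC^n\oplus\cH$, and $\iota_L\varsigma_L$ tends strongly to $1_-$. The terms with $l=1$ and $l=-1$ are
\[
\iota_L(1_+k1_-)(\iota_L\varsigma_L)^*
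\qquad\text{and}\qquad
(\iota_L\varsigma_L)(1_-k1_+)\iota_L^* .
\]
For $|l|\geq2$ we apply the criterion from the proof of Lemma \ref{trace} in the variables $(t,L-t')$ or $(L-t,t')$. It bounds the trace norm of the term by $O(e^{-\delta(|l|-1)L})$. Recall that $X_LR'X_L'^*$ converges in trace norm if $R'$ is of trace class and $X_L$, $X_L'$ converge strongly. Therefore
\[
R_L\to R-1_+k1_--1_-k1_+=(M\oplus B)-D
\]
in trace norm. Since $\eps^\Delta=e^{-\Delta L}$, we get
\[
\eps^\Delta\det M_\eps=e^{o(1)}\det(1+D_L^{-1}R_L)\to\det\big(D^{-1}(M\oplus B)\big).\qedhere
\]
\end{proof}

The proof also bounds $|\eps^\Delta\det M_\eps|$ by a constant times $\exp(\|D_L^{-1}\|\,\|R_L\|_1)$. This bound is uniform in small $\eps$. It is locally uniform in the $p_i$ and $q_j$, in the positions of the punctures, and in those $\eta$ that satisfy our hypotheses. Vitali's theorem now gives part (a).

\subsection{Continuation across the network}\label{sec:cont}

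Let $\mathrm{d}(p)$ be the distance from $p$ to $\Gamma$, the vertices included. For $|\vartheta|<\frac12$ the integral $\int|z/z'|^{2\vartheta}|z-z'|^{-2}|dz'|$ over a full ray converges. It is bounded by a constant divided by the distance from $z$ to the ray. By \eqref{local},
\begin{equation}\label{bound}
\|\mathsf g_p\|+\|\mathsf h_p\|=O\big(\mathrm{d}(p)^{-1/2}\big),\qquad
\mathrm{dist}(p,q)\,|S(p,q)|=O\big(\mathrm{d}(p)^{-1/2}\mathrm{d}(q)^{-1/2}\big).
\end{equation}

\begin{lemma}\label{section}
Suppose that $c\in\CC^n$ and $f\in\cH$ satisfy $\sum_jc_j\mathsf h_{q_j}+(1+\cK)f=0$. Then
\[
\phi(p)=\sum_jS(p,q_j)c_j+\mathsf g_pf
\]
is a section of $\cE_\eta\otimes K^{1/2}$ on $C$, holomorphic away from the $q_j$. Moreover, $f=-v_e\phi$ on every wall $e$.
\end{lemma}

\begin{proof}
Since $v_eu_e=0$, the function $v_e\phi$ is holomorphic near the interior of $e$. By hypothesis its restriction to $e$ is $-f$. The Plemelj formula gives
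\[
\phi_{\rm left}-\phi_{\rm right}=-u_ef=Y_e\phi,
\]
which is \eqref{jump}. So $\phi$ is a section of $\cE_\eta\otimes K^{1/2}$ away from the vertices.

Near a vertex, write $\phi$ in a flat frame of $\cE_\eta$. Then $z^{-\Theta'}\phi$ is holomorphic and single-valued on the punctured disc. By \eqref{bound}, the mean of $|\phi|$ over the circle $|z|=r$ is $O(r^{-1/2})$. Also $\|z^{-\Theta'}\|=o(r^{-1/2})$. The mean of $|z^{-\Theta'}\phi|$ is therefore $o(r^{-1})$, and all its negative Laurent coefficients vanish.
\end{proof}

The determinant \eqref{limit} is a continuous affine function of the first row of $M$, and it vanishes whenever $M$ is not surjective. In particular it is linear in this row. So it is obtained by applying the row to a vector $(c,f)\in\CC^n\oplus\cH$ that does not depend on $p_1$ or on its sheet.

Replace the first row by $\ell\circ(\mathsf h_{q_j},1+\cK)$, where $\ell$ is any bounded functional on $\cH$. The resulting operator is not surjective, so the determinant vanishes. Thus $(c,f)$ satisfies the hypothesis of Lemma \ref{section}, and $G_n=\phi(p_1)$ has the required extension in $p_1$. The same argument applies to the other rows. Applied to the columns, it gives the jump $\phi^*_{\rm left}=\phi^*_{\rm right}(1-Y_e)$, which is the gluing of $\cE_\eta^*$.

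It remains to extend $G_n$ in all variables at once. It is a finite sum of terms, each a product of some entries $S(p_i,q_j)$ and a bounded multilinear form in the remaining $\mathsf g_{p_i}$ and $\mathsf h_{q_j}$. Work in a product of charts, with holomorphic frames of $\cE_\eta$, and multiply $G_n$ by $p_i-q_j$ for all pairs lying in a common chart. By \eqref{bound} the product is locally integrable. It is holomorphic in each variable for almost all values of the others. By Fubini's theorem it is $\bar\partial$-closed as a distribution, so it is holomorphic. The formula for the residue holds for every $\eps$ and passes to the limit. This proves part (b).

\subsection{Admissible cut-offs}

Call a cut-off \emph{admissible} if $B$ is invertible. This is a separate condition at each vertex. It always holds at an acyclic vertex, where $B$ is unipotent.

\begin{lemma}\label{generic}
The admissible cut-offs form an open dense set.
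\end{lemma}

We prove this in the Appendix and now deduce part (c). If $Z_\eta\neq0$, then $S_\cE=G_1/Z_\eta$ is a Szeg\H o kernel. For a holomorphic section $\phi$ of $\cE_\eta\otimes K^{1/2}$, the residue theorem applied to $S_\cE(p,q)\phi(q)$ gives $\phi(p)=0$. By induction on $n$, the sections $G_n$ and $Z_\eta\det S_\cE(p_i,q_j)$ have the same poles and residues in $p_1$, so they coincide.

Conversely, suppose that the cut-off is admissible and that $Z_\eta=0$. By \eqref{limit} the operator $(1+\cK)\oplus B$ has a non-zero kernel. Hence $(1+\cK)f=0$ for some $f\neq0$, and Lemma \ref{section} with $n=0$ gives a non-zero holomorphic section. The last assertion of part (c) is checked in the following example.

\subsection{Example}

Consider a standard vertex with three equal $\rho_a$. Put $z=w^2$ and $\omega=e^{2\pi i/3}$. After a rotation the lifts $e^+$ are the rays $\ell_j=\omega^j\RR_+$, and the lifts $e^-$ are the rays $-\ell_j$. The operator $k$ has the form
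\[
f(w)\sqrt{dw}\ \longmapsto\ \sum_{j=0}^2\frac{c_j}{2\pi}\int_{\ell_j}\frac{f(w')\,dw'}{w+w'}\ \sqrt{dw}.
\]
The corresponding jump of a section $\phi(w)\sqrt{dw}$ across $-\ell_j$ is $-ic_j\phi(-w)$. Follow the pair $(\phi(w),\phi(-w))$ while $\arg w$ increases by $\pi$, and recall that $\sqrt{dz}=\sqrt{2w}\sqrt{dw}$. Flatness becomes
\[
\begin{pmatrix}1&0\\-ic_1&1\end{pmatrix}
\begin{pmatrix}1&-ic_2\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-ic_0&1\end{pmatrix}
=\begin{pmatrix}0&-i\\-i&0\end{pmatrix},
\]
and its only solution is $c_0=c_1=c_2=1$.

The three subspaces $f(\omega w)=\omega^lf(w)$, $l=0,1,2$, are orthogonal. They are preserved by $k$ and by the truncation. On the $l$-th one the kernel is
\[
\frac{3(-1)^l}{2\pi}\ \frac{w^lw'^{\,2-l}}{w^3+w'^3},\qquad w,w'>0 .
\]
In the variable $-3\log w$ the symbols of $1+k$ are therefore
\[
1-\frac1{2\cosh\pi\xi},\qquad1+\frac1{2\cosh\pi(\xi\pm i/3)} .
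\]
Their real parts are at least $\frac12$, so $B$ is invertible. As a check, their product is $1+1/\cosh3\pi\xi$. This is \eqref{detsigma} with $\vartheta=\pm\frac14$ and with $\xi$ replaced by $3\xi/2$. The vertex contributes $\frac1{16}$ to $\Delta$, in agreement with \cite{HN}.

\section{Conformal blocks and $\tau$-functions}

\subsection{Proof of Theorem \ref{t2}}

Suppose first that $F=F_\eta$ with $\langle1\rangle_\eta\neq0$. The $G_n$ are antisymmetric in the $p_i$ and in the $q_j$. By Theorem \ref{t1}(b), in flat frames of $\cE_\eta$ they satisfy the operator product expansions of $N$ pairs of free fermions at all points other than the punctures. Differentiation and point splitting thus define correlators for all fields of $\Lambda$.

Two flat frames differ by a constant element of $GL_N$, which acts on $\Lambda$ by an automorphism preserving the conformal vector. So the correlators of $\Lambda^{GL_N}$ do not depend on the frames, and they form a conformal block. Away from $\Gamma$ we may use the frame given by the sheets. Point splitting can be written in terms of Cauchy integrals, so it commutes with the limit $\eps\to0$. Hence these correlators are the limits in the theorem.

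To examine a puncture, put
\begin{equation}\label{bilocal}
\mathcal O(z,z')=\sum_j\psi_j(z)\psi_j^*(z')=\frac N{z-z'}+\sum_{r\geq1}\frac{(z-z')^{r-1}}{(r-1)!}\,U_r(z').
\end{equation}
By Theorem \ref{t1}(b), inserting $\mathcal O(z,z')$ near the puncture in a correlator $G$ gives
\[
\frac{\tr\,(z/z')^{\Theta'}}{z-z'}\ G+\tr\big((z/z')^{\Theta'}H'(z,z')\big),
\]
with $H'$ holomorphic. So $U_r(z)$ has a pole of order at most $r$, and the coefficient of $z^{-r}$ is
\[
\frac1r\sum_P\beta_P(\beta_P-1)\cdots(\beta_P-r+1)\ G,
\]
where $P$ runs over the fibre. These are the highest weight conditions for the weight $(\beta_P)$.

Now let $\eta$ vary. Every term of the exponential series in \eqref{fred} is entire in $\eta$. Off the divisor $\langle1\rangle_\eta=0$ the series converges locally uniformly, by Hadamard's inequality. Its sum, multiplied by $\eps^\Delta$, is locally bounded there uniformly in $\eps$. Every point of the divisor is the centre of a small complex disc whose boundary misses the divisor, and the same is true of the nearby parallel discs. By the maximum principle, both statements hold on all of $\CC^{2g}$. By Vitali's theorem, the limit $\eps\to0$ exists locally uniformly on $\CC^{2g}$.

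We may therefore integrate against a compactly supported measure $m$. Each term of the series depends only on $F$ and is linear in $F$, so the same holds for the limit. By the mean value property on the discs above, we can choose $m$ with support off the divisor. The $L^1$ bound of Section \ref{sec:cont} is uniform on this support, so the continued correlators are locally bounded uniformly in $\eta$. Their integrals again form a conformal block with the same highest weights. \qed

\subsection{Proof of Corollary \ref{c1}}

The correlators of $\Psi_{x,y}$ are entire in $(x,y)$ and $\ZZ^g$-periodic in $y$. The $n$-th Fourier coefficient of $F_{x,y}$ is $e^{\pi in\cdot\Omega n}e^{2\pi i(x+n)\cdot\zeta}$. Since $\Nab_\Gamma$ commutes with integration over $y\in[0,1]^g$, the first assertion follows.

For the second one we use the Verlinde loop operators, as in \cite{ILT,HN}. By hypothesis there are infinitely many $\eta$ with $\langle1\rangle_\eta Z_\eta\neq0$ and with pairwise different characters $\chi_\eta$ of $\cE_\eta$. Suppose that a finite sum $\sum c_\eta\Psi_\eta$ over such $\eta$ vanishes. By \eqref{bilocal}, the correlator of $\prod_i\mathcal O(p_i,q_i)$ in this sum vanishes when the $q_i$ are distinct and each $p_i$ is near $q_i$. Continue each $p_i$ along a loop based at $q_i$ and take the residues at $p_i=q_i$. We get
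\[
\sum_\eta c_\eta Z_\eta\prod_i\chi_\eta(\gamma_i)=0
\]
for every finite collection of loops $\gamma_i$, including the empty one. Polynomials in the traces separate different characters, so all $c_\eta$ vanish.

Thus the $\Psi_\eta$ span a space of infinite dimension. By the Fourier series, so do the $\mathcal B_x$. Hence some $k\times k$ determinant formed from correlators of $\mathcal B_{x_1},\dots,\mathcal B_{x_k}$ is a non-zero entire function of $(x_1,\dots,x_k)$. \qed

\subsection{Proof of Theorem \ref{t3}}

The bundle $\cE_\eta$ has degree $0$, because $\sum\beta_P=0$. Since $Z_\eta\neq0$, the bundle $\cE_\eta(-1)$ has no sections, so $\cE_\eta$ is trivial. In a trivialisation the flat frames solve $\Phi'=A\Phi$ with $A=\sum A_\nu/(z-\lambda_\nu)$. The eigenvalues of $A_\nu$ are the $-\beta_P$, and
\[
S_\cE(z,z')=\frac{\Phi(z)^{-1}\Phi(z')}{z-z'} .
\]
The field $T=\frac12\sum_j{:}J_j^2{:}$ is the coefficient of $h$ in $\mathcal O(z+\frac h2,z-\frac h2)$. Its one-point function in the limit $\eps\to0$ is therefore $\frac12Z_\eta\tr A(z)^2$.

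Let $\Xi(r_1,\dots,r_k)$ be the integrand of $\langle Q_\eps^k\rangle_\eta$, and insert $T(z)$ with $z$ in a small disc around $\lambda_\nu$. By the Ward identity for \eqref{gas}, the residue at $z=\lambda_\nu$ is $\partial_{\lambda_\nu}\Xi$. The polar part at $z=r_i$ is
\[
\frac{\Xi}{(z-r_i)^2}+\frac{\partial_{r_i}\Xi}{z-r_i}=\partial_{r_i}\Big(\frac\Xi{z-r_i}\Big),
\]
which is a total derivative. So $\langle T(z)Q_\eps^k\rangle_\eta$ continues meromorphically across the walls. Its poles in the disc are $\lambda_\nu$ and the ends of the truncated walls, and its residues are the derivatives of $\langle Q_\eps^k\rangle_\eta$ with respect to these points. By Cauchy's theorem, dragging the walls affects the integrals only through their ends. Hence the total derivative is
\begin{equation}\label{ward}
\frac{\partial}{\partial\lambda_\nu}\langle Q_\eps^k\rangle_\eta
=\frac1{2\pi i}\oint\langle T(z)\,Q_\eps^k\rangle_\eta\,dz,
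\end{equation}
where the contour is a small circle around $\lambda_\nu$ that does not depend on $\eps$.

Multiply \eqref{ward} by $\eps^\Delta/k!$, sum over $k$ and let $\eps\to0$. The left side tends to $\partial_{\lambda_\nu}Z_\eta$, since the convergence is locally uniform in the punctures. On the right the convergence is locally uniform away from the points where the circle meets a wall. Near such a point we push the wall slightly aside. This does not change the continued integrand, and Theorem \ref{t1}(a) applies to the new network. So the convergence is uniform on the circle, and
\[
\partial_{\lambda_\nu}Z_\eta=\tfrac12Z_\eta\operatorname*{Res}_{z=\lambda_\nu}\tr A(z)^2 .
\]
This is the required formula. \qed

\appendix

\section{Proof of Lemma \ref{generic}}

It suffices to consider one vertex other than a puncture. Rays with $Y_a=0$ do not affect the invertibility of $B$, and we discard them. Put $\tau_a=-\log\rho_a$. Changing the cut-off translates the kernels $k_{ab}$, so $B$ depends smoothly on $\tau$ in the operator norm. In particular, admissibility is an open condition.

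We first reduce to a strongly connected case. Draw a directed graph on the $N$ sheets over the cut disc, with an arrow $a^+\to a^-$ for each ray. Number its strongly connected components so that no arrow increases the number, and write $[a^\pm]$ for the number of the component of $a^\pm$. For every $j$, the span of the first $j$ components is preserved by all $Y_a$. By \eqref{flat} it is preserved by $e^{2\pi i\Theta}$, which permutes the sheets as the monodromy of $\pi$ does. So each component is a union of cycles of this permutation.

If $k_{ab}\neq0$, then $a^+$ and $b^-$ lie in the same cycle. Hence
\[
[a^+]+[a^-]\leq2[a^+]=2[b^-]\leq[b^+]+[b^-],
\]
with equality throughout only if all four sheets lie in one component. Thus $B$ is block triangular. Each diagonal block is either the identity or the operator $B$ formed with the sheets and the internal rays of one component. Equation \eqref{flat} holds for each component separately. We may therefore assume that the graph is strongly connected and has at least one arrow.

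By the theorem of Gohberg and Krein \cite{GK}, a matrix Wiener--Hopf operator with an integrable kernel and an invertible symbol is Fredholm. Its index is, up to sign, the winding number of the determinant of the symbol. By \eqref{detsigma}, the index of $B$ is $0$.

Suppose that $B$ is not invertible on some open set of $\tau$. After shrinking this set we may assume that $\dim\ker B$ is constant. The kernels of $B$ and of its transpose then form smooth bundles of the same positive rank. From now on we use the variable $t=-\log|z|$, in which $k$ does not depend on $\tau$. A smooth section $f$ of $\ker B$ satisfies
\begin{equation}\label{kernel}
f_a(t)+\sum_b\int_{-\infty}^{\tau_b}k_{ab}(t-t')f_b(t')\,dt'=0 .
\end{equation}
This equation extends each $f_a$ to a real analytic function on $\RR$.

Fix a ray $b$. Differentiating \eqref{kernel} in $\tau_b$ gives
\[
\big(B\,\partial_{\tau_b}f\big)_a(t)=-k_{ab}(t-\tau_b)\,f_b(\tau_b).
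\]
Pair this with an element $f^*$ of the kernel of the transpose. We obtain
\[
f_b(\tau_b)\,f^*_b(\tau_b)=0 .
\]
After shrinking the open set again, either $f_b(\tau_b)=0$ for all $\tau$ and all $f$, or the same holds for all $f^*$.

In the first case $\partial_{\tau_b}f$ is again a section of $\ker B$. Suppose that $f_b^{(j)}(\tau_b)=0$ for all sections. Differentiating this identity in $\tau_b$ gives $f_b^{(j+1)}(\tau_b)=0$. By induction and analyticity, $f_b\equiv0$. Consider
\[
\phi(z)=\frac1{2\pi i}\sum_c\int_{|z'|\geq\rho_c}\frac{(z/z')^\Theta\,u_c}{z-z'}\,f_c(z')\sqrt{dz'},
\]
where the integrals are taken along the rays. It is a section on a disjoint union of punctured $w$-planes, one for each cycle. It is holomorphic off the lifts $c^-$ of the truncated rays, and their complement in each plane is connected. Its restriction to $c^+$ and its jump across $c^-$ are both non-zero multiples of $f_c$.

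Since $f_b\equiv0$, the section $\phi$ vanishes on the plane containing $b^+$. So $f_c\equiv0$ for every arrow $c$ that ends at the sheet $b^+$. Repeating the argument and using strong connectedness, we get $f=0$, a contradiction. The second case is the same, with $u$ and $v$ interchanged, $\Theta$ replaced by $-\Theta^T$ and the arrows reversed. Therefore the admissible cut-offs are dense. \qed

\end{document}
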